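\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal R}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{QCD: Separation of Deconfinement from Chiral Restoration\\ in the Gap Equation for Large $N_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau-gauge rainbow gap equation with an infrared-finite, flavour-dependent gluon propagator. Numerical work in this setting has suggested that chiral symmetry is restored with mean-field scaling at a critical flavour number $N_f^c$, and that quarks deconfine at the same point. We prove that the chiral transition is continuous, that the square-root law is modified by a logarithm, and that the two transitions do not coincide. On a whole interval below $N_f^c$, chiral symmetry is broken while the quark propagator has a real leading pole and its Schwinger function has no zero. Reflection positivity, in contrast, is violated on both sides of $N_f^c$. The proofs treat both quark dressing functions exactly and cover the Refined Gribov--Zwanziger propagator fitted to lattice data.
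\end{abstract}

\maketitle

\section{Introduction}

Gauge theories with many massless quarks are candidates for walking dynamics beyond the Standard Model~\cite{Holdom}. They also allow the two infrared phenomena of QCD, chiral symmetry breaking and confinement, to be switched off by a single parameter. Quark loops screen the interaction, so both should disappear before asymptotic freedom is lost at $N_f=16.5$. Whether they disappear together tests how closely they are related.

Bashir, Raya and Rodr\'iguez-Quintero~\cite{BRR} addressed this question by inserting a lattice-based gluon propagator in the rainbow gap equation. Their numerical solutions gave chiral restoration at $N_f^c=8.2\pm1.2$, the scaling $m_{\rm dyn}\sim(N_f^c-N_f)^{1/2}$, and deconfinement at the same $N_f^c$ within numerical accuracy. They measured confinement by $\nu=1/\tau_1$, where $\tau_1$ is the first zero of the quark Schwinger function~\cite{Bender}. Later functional studies obtained $N_f^c=9.1\pm0.3$~\cite{Binosi}, $6.81$~\cite{Chen} and about $8.5$~\cite{Pastor}. Ref.~\cite{Binosi} again reports a common critical point, and Ref.~\cite{Chen} a condensate exponent $0.53(9)$.

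Other numerical work points away from a coincidence. Alkofer, Fischer and Zierler~\cite{AFZ} find, for particular model interactions, that the quark poles stay real over a range of couplings beyond the onset of mass generation. Pawlowski and Wessely~\cite{PW} find a real first singularity when the interaction is infrared finite and has a spectral representation, which the gluon propagator of Ref.~\cite{BRR} does not have. On the rigorous side, A.~Roberts~\cite{ARoberts} has studied the existence and continuous onset of broken solutions. His onset argument takes the quark wave function as given, and the coupled system is treated under additional bounds on that function. To our knowledge, the relation between the two transitions has not been settled by proof.

In the present work we settle it for a class of infrared-finite interactions of arbitrary strength. The main result, Theorem~\ref{th:main}, is that $\nu$ vanishes on an interval of flavour numbers inside the chirally broken phase. On the way we prove that the chiral transition cannot be of first order, and we derive its scaling law together with the amplitude. We then show that the other common criterion of confinement, violation of reflection positivity, does not change at $N_f^c$ either.

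\section{Chiral and confinement transitions from the gap equation}

Write $\int_q=\int d^4q/(2\pi)^4$, $k=p-q$ and $(f*g)(p)=\int_qf(p-q)g(q)$. In the chiral limit the rainbow gap equation reads
\begin{equation}\label{gap}
S^{-1}(p)=i\gamma\cdot p\,A(p^2)+B(p^2)
=i\gamma\cdot p+\frac43\int_qG(k^2)\,(\delta_{\mu\nu}-\hat k_\mu\hat k_\nu)\,\gamma_\mu S(q)\gamma_\nu .
\end{equation}
We have set ${\cal Z}_2=1$. A fixed ${\cal Z}_2$, or the usual factor ${\cal Z}_2^2$ in the interaction, is removed by rescaling $S$. The mass function is $M=B/A$, and $M_0=M(0)$.

It is convenient to collect the dressing functions in a five-vector $\Phi(p)=(pA,B)$. A subscript $V$ denotes the first four components. Define
\[
w=\frac1{\Phi\cdot\Phi}=\frac1{p^2A^2+B^2},\qquad I(\Phi)=w\,\Phi=(p\,\sigma_V,\sigma_S).
\]
After the Dirac algebra, Eq.~(\ref{gap}) becomes
\begin{equation}\label{five}
\Phi=(p,0)+\Sigma,\qquad \Sigma=K*I(\Phi),\qquad K=4G\,\R,\qquad
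\R(k)={\rm diag}\Big(\frac{1+2\hat k\hat k^T}{3},\,1\Big).
\end{equation}
Its last component is $B=4G*(wB)$. For real vectors, $|\R(k)\xi|\le|\xi|$, with equality only if $\xi_V$ is parallel to $k$. Also,
\begin{equation}\label{inv}
|I(\Phi)-I(\Phi')|=\sqrt{ww'}\,|\Phi-\Phi'| .
\end{equation}
A \emph{Nambu solution} is a continuous, $O(4)$-covariant solution with $\Sigma$ bounded and $B>0$. Nothing is assumed about the sign of $A$.

\subsection{Modelling the interaction and bounding the solutions}

Ref.~\cite{BRR} uses the Refined Gribov--Zwanziger form~\cite{RGZ} of the gluon propagator. With a Pauli--Villars regulator $\Lambda$, the interaction is
\begin{equation}\label{model}
G(k^2)=g_{\rm eff}^2(k^2)\,\frac{c_2\,(k^2+M_g^2)}{k^4+c_1k^2+c_0}\,\Big(1+\frac{k^2}{\Lambda^2}\Big)^{-2}.
\end{equation}
As in Ref.~\cite{MRT}, we take $g_{\rm eff}$ to depend on the gluon momentum. The coefficients $c_i$ depend smoothly on $N_f$. For both the linear and the exponential extrapolation of Ref.~\cite{BRR}, they are positive when $0\le N_f\le12$.

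We need only the following properties, with masses in GeV and $N_f$ in a compact interval $J$. The function $G$ is continuous and positive, including at $k=0$, and is three times continuously differentiable for $k\ne0$, with
\begin{equation}\label{class}
G\le\frac{C}{(1+k^2)^3},\qquad |(k\partial_k)^jG|\le\frac{C\min(|k|,1)}{(1+k^2)^3}\quad(j=1,2,3).
\end{equation}
Moreover, $N_f\mapsto G$ is continuously differentiable in the norm $\sup(1+k^2)^3|\cdot|$. A dot denotes this derivative. Eq.~(\ref{model}) has these properties for any smooth positive $g_{\rm eff}^2$ with the perturbative ultraviolet behaviour. Complex gluon poles are allowed, and so are the $k^2\ln k^2$ terms generated by ghost loops~\cite{Binosi}. It follows that $|\nabla^jK|\le C|k|^{-j}(1+k^2)^{-3}$ for $j\le2$. These derivatives are integrable in four dimensions and contain no contact terms.

The next two lemmas adapt the Perron--Frobenius method developed for the matrix Dyson equation of random matrix theory~\cite{AEK}.

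\begin{lemma}\label{le:bounds}
All Nambu solutions with $N_f\in J$ obey the following bounds, with common constants.

(a) $\int_\Omega w\le C$ for every unit ball $\Omega$.

(b) $|\Sigma|+|\nabla\Sigma|\le C$, and $|\nabla\Sigma(p+\ell)-\nabla\Sigma(p)|\le C|\ell|\sqrt{\ln(1/|\ell|)}$ for $|\ell|\le\frac12$.

(c) $B(p^2)\le CB(0)(1+p^2)^{-2}$, and $B(p^2)\ge c_RB(0)$ for $|p|\le R$, with $c_R>0$.
\end{lemma}

\begin{proof}
(a) Put $u=wB$, and let $f=w$ on $\Omega$ and $f=0$ elsewhere. We have $2f(p)f(q)\le f(p)^2u(q)/u(p)+f(q)^2u(p)/u(q)$. Together with $4G*u=B$, this gives
\[
4\min_{|k|\le2}G\;\Big(\int_\Omega w\Big)^2\le\int_p\int_q4G(k^2)f(p)f(q)\le\int_p\frac{f^2B}{u}=\int_\Omega w .
\]

(b) By (a), $|I(\Phi)|=\sqrt w$ is bounded in $L^2$ on every unit ball. Apply the Cauchy--Schwarz inequality to $K*I(\Phi)$ and $\nabla K*I(\Phi)$ ball by ball; the decay of $K$ makes the sums converge. For the last bound, note that $|\nabla K(k+\ell)-\nabla K(k)|$ is at most $C|\ell|k^{-2}(1+k^2)^{-3}$ if $|k|\ge2|\ell|$, and at most $C/|k|+C/|k+\ell|$ otherwise. Its squared $L^2$ norm near the origin is therefore $O(\ell^2\ln(1/|\ell|))$.

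(c) By (b) we can fix $R_0$ so that $w\le4/p^2$ for $|p|\ge R_0$ and $16R_0^{-2}\int_kG\le\frac12$. With $u_0=\int_{|q|<R_0}u$,
\[
B(p^2)\le\frac{Cu_0}{(1+p^2)^3}+16\int_{|q|>R_0}G(k^2)\frac{B(q^2)}{q^2}.
\]
Hence $\sup B\le Cu_0$. Inserting this bound on the right and iterating once more gives $B\le Cu_0(1+p^2)^{-2}$. Conversely, positivity of $G$ gives $B\ge c_R'u_0$ for $|p|\le R$.
\end{proof}

\begin{lemma}\label{le:rigid}
Let $W,\varphi>0$, with $W\varphi$ integrable and $4G*(W\varphi)\le\varphi$. Let $\eta$ be a bounded continuous real five-vector field with $\eta=K*\xi$ and $|\xi|=W|\eta|$. Then $\xi_V=0$ almost everywhere and $\eta_V=0$. Moreover, $\eta$ vanishes either identically or nowhere.
\end{lemma}

\begin{proof}
We have
\[
\int W\varphi|\eta|\le\int_p\int_q(W\varphi)(p)\,4G(k^2)\,|\R(k)\xi(q)|\le\int\varphi|\xi|=\int W\varphi|\eta|<\infty .
\]
Equality holds throughout. For almost every $q$, the vector $\xi_V(q)$ is then parallel to $p-q$ for almost every $p$, so it is zero. Equality also gives $|\eta|=4G*(W|\eta|)$ almost everywhere. Unless $\eta\equiv0$, the right side has a positive lower bound on each compact set.
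\end{proof}

\subsection{Results for chiral restoration}

Let ${\cal N}\subset J$ be the set of flavour numbers at which a Nambu solution exists. A critical point $N_f^c$ is a boundary point of $\cal N$ in $J$. As in Ref.~\cite{BRR}, we take the broken phase to lie below it.

\begin{theorem}\label{th:cont}
(i) There are $a>0$ and $B_*>0$ such that every Nambu solution with $B(0)<B_*$ has $A\ge a$ at all momenta.

(ii) The set $\cal N$ is open in $J$, and $\sup B\to0$ along any sequence of Nambu solutions with $N_f\to N_f^c$.
\end{theorem}

\begin{proof}
(i) Take any sequence of Nambu solutions with $B(0)\to0$. By Lemma~\ref{le:bounds}, a subsequence converges in $C^1$ on compact sets to some $\Phi_c=(pA_c,0)$. Let $e$ be the unit vector along the fourth axis and $\partial=\partial/\partial p_4$. Since
\[
A(p^2)=\int_0^1\partial\Phi_4(\tau|p|e)\,d\tau,\qquad |A-1|\le C/|p|,
\]
the convergence $A\to A_c$ is uniform. By Fatou's lemma, $w_c=1/(p^2A_c^2)$ obeys Lemma~\ref{le:bounds}(a).

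If $A_c$ vanished at $|p|=p_0>0$, we would have $w_c\ge c(|p|-p_0)^{-2}$ nearby. If $A_c(0)=0$, Lemma~\ref{le:bounds}(b) would give $w_c\ge c/[p^4\ln(1/|p|)]$ near the origin. Neither function is integrable. So $A_c$ has no zero. It tends to $1$ at infinity, and hence $\inf A_c>0$. If (i) failed, there would be a sequence with $B(0)\to0$ and $\limsup\,(\inf A)\le0$, which we have just excluded.

(ii) Regard Eq.~(\ref{five}) as an equation for $\Sigma$ in the space of bounded continuous covariant fields. Its linearization at a Nambu solution is
\[
\eta\mapsto\eta-K*\xi,\qquad \xi=w\,[\eta-2w(\Phi\cdot\eta)\Phi],\qquad|\xi|=w|\eta| .
\]
The second term is a compact operator, because $w=O(p^{-2})$ at infinity and convolution with $K$ is smoothing. If $\eta$ is in the kernel, Lemma~\ref{le:rigid} with $W=w$ and $\varphi=B$ gives $\eta_V=0$ and $\xi_V=-2w^2AB\,\eta_5\,p=0$. Thus $\eta$ vanishes at large $p$, and therefore everywhere. The linearization is invertible, and the implicit function theorem gives a nearby solution $\Phi'$ for every nearby $N_f$.

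This solution has $B'>0$. Indeed, $B'$ is positive on a ball so large that the part of $4G*(w'\,\cdot)$ coming from its exterior has norm less than $1$. If $\inf B'=-s<0$, the equation for $B'$ would give $\inf B'>-s$. So $B'\ge0$, and the same equation gives $B'>0$.

Hence $\cal N$ is open and $N_f^c\notin\cal N$. If $B(0)$ stayed away from zero along a sequence $N_f\to N_f^c$, Lemma~\ref{le:bounds} would yield a subsequence converging to a Nambu solution at $N_f^c$. Therefore $B(0)\to0$, and $\sup B\to0$ by Lemma~\ref{le:bounds}(c).
\end{proof}

The transition is thus continuous. To find its scaling law we first identify the limit at $N_f^c$, marking quantities there with the label $c$.

Near $N_f^c$ we have $w\le1/(a^2p^2)$. The functions $B/B(0)$ are therefore equicontinuous, and along subsequences $(\Phi,B/B(0))\to(\Phi_c,b)$. By dominated convergence, $\Phi_c=(pA_c,0)$ solves Eq.~(\ref{five}) and
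\begin{equation}\label{zero}
b=4G_c*(w_cb),\qquad b(0)=1,\qquad 0<b\le C(1+p^2)^{-2}.
\end{equation}
The limit does not depend on the subsequence. Given two limits, apply Lemma~\ref{le:rigid} to $\eta=\Phi_c-\Phi_c'$ with $W=\sqrt{w_cw_c'}$ and $\varphi=\sqrt{bb'}$. Its hypotheses follow from Eq.~(\ref{inv}) and the Cauchy--Schwarz inequality, so $\Phi_c=\Phi_c'$. Applying it next to $\eta=(0,b-b')$, which vanishes at $p=0$, gives $b=b'$.

Let $K_V$ be the vector block of $K$, and put $T\eta=K_V^c*(w_c\eta)$. This operator is compact on bounded continuous covariant four-vector fields. By Lemma~\ref{le:rigid} with $W=w_c$ and $\varphi=b$, the operator $1+T$ is injective, hence invertible. With $v_c=p/(p^2A_c)$, define
\begin{align}
\psi&=(1+T)^{-1}(\dot K_V^c*v_c),\nonumber\\
\kappa&=16\pi^2A_c(0)^2\int_p\Big[\,2b^2w_c^2A_c\,p\cdot\psi-4w_cb\;\dot G_c*(w_cb)\Big].\label{kappa}
\end{align}

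\begin{theorem}\label{th:scal}
As $\epsilon=N_f^c-N_f\downarrow0$ in the broken phase,
\begin{equation}\label{law}
M_0^2\ln(1/M_0^2)=\kappa\,\epsilon+o(\epsilon).
\end{equation}
In particular $\kappa\ge0$, and $M_0/\sqrt\epsilon\to0$ in every case. If $\kappa>0$, then $M_0\simeq\sqrt{\kappa\epsilon/\ln(1/\epsilon)}$.
\end{theorem}

\begin{proof}
Put $\eta=p(A-A_c)$ and $v=p\,\sigma_V$. Direct subtraction gives $v-v_c=-(A/A_c)w\eta-B^2wv_c$, so that
\[
\eta+K_V^c*\Big(\frac{A}{A_c}w\eta\Big)=(K_V-K_V^c)*v-K_V^c*(B^2wv_c).
\]
The operator on the left tends to $1+T$ in norm, since $(A/A_c)w\to w_c$ pointwise under the bound $C/p^2$. The last term is $O(M_0^2)$, since $|B^2wv_c|\le CM_0^2/|p|^3$. Hence, in the supremum norm,
\begin{equation}\label{eta}
\eta=-\epsilon\,\psi+o(\epsilon)+O(M_0^2).
\end{equation}
Now multiply $B=4G*(wB)$ by $w_cb$, multiply Eq.~(\ref{zero}) by $wB$, integrate and subtract. Using $w_c-w=ww_c[B^2+(A+A_c)\,p\cdot\eta]$, we obtain the exact identity
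\begin{equation}\label{solv}
\int_pb\,B^3ww_c=4\int_pw_cb\;(G-G_c)*(wB)-\int_pb\,B\,ww_c\,(A+A_c)\,p\cdot\eta .
\end{equation}
Divide it by $B(0)$. By Eq.~(\ref{eta}) and dominated convergence, the right side becomes $\kappa\epsilon/[16\pi^2A_c(0)^2]+o(\epsilon)+O(M_0^2)$.

On the left, the region $|p|>\rho$ contributes $O(M_0^2)$ for each fixed $\rho>0$. For $|p|<\rho$, the functions $b$, $B/B(0)$, $A/A_c(0)$ and $A_c/A_c(0)$ are as close to $1$ as we please when $\rho$ and $\epsilon$ are small. Since
\[
\int_{|p|<\rho}\frac1{p^2(p^2+M_0^2)}=\frac{\ln(1+\rho^2/M_0^2)}{16\pi^2},
\]
the left side is $M_0^2\ln(1/M_0^2)\,[1+o(1)]/[16\pi^2A_c(0)^2]$. This term absorbs the error $O(M_0^2)$, and Eq.~(\ref{law}) follows.
\end{proof}

The Euclidean pole mass is $M_0[1+o(1)]$, and the condensate is proportional to $\int_pwB=B(0)[\int_pw_cb+o(1)]$. Neither, therefore, follows a pure square-root law. The logarithm is the one familiar from the Nambu--Jona-Lasinio model~\cite{NJL}, and Zubkov~\cite{Zubkov} obtained behaviour of that type in an approximate treatment of massive gauge-boson exchange. Here it is established for the coupled system, with the feedback of $A$ contained in $\psi$.

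\subsection{Results for confinement}

The spatially averaged Schwinger function is
\begin{equation}
\Delta(t)=\int\frac{d\omega}{2\pi}\,e^{i\omega t}\,\sigma_S(\omega^2),\qquad t\ge0,
\end{equation}
and $\nu=0$ when it has no zero. Its behaviour at large $t$ is controlled by complex momenta. We cannot reach them by routing the external momentum through the gluon, because the Landau projector is not analytic at $k=0$ when $G(0)\ne0$.

Instead we differentiate Eq.~(\ref{five}) twice along $e$:
\begin{equation}\label{diff}
\partial^2\Phi=L*I(\Phi),\qquad L=\partial^2K,\qquad|L(k)|\le\frac{C_0}{k^2(1+k^2)} .
\end{equation}
The current mass and ${\cal Z}_2$ drop out of this equation. For the interaction~(\ref{model}), $C_0$ can be chosen independent of $\Lambda$. We shall treat Eq.~(\ref{diff}) as an ordinary differential equation in a function space. Differential forms of the gap equation were used for timelike continuation by Fukuda and Kugo~\cite{FK}, and deducing analyticity from translation invariance is a known device for partial differential equations~\cite{Angenent}.

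\begin{theorem}\label{th:pole}
Given $C_0$ and $0<a\le1$, there are $\beta_*>0$ and $C_*$ with the following property. Let $\Phi=(pA,B)$ be a real $C^2$ solution of Eq.~(\ref{diff}) with
\[
A\ge a,\qquad|\nabla\Phi|\le1/a,\qquad B(0)>0,\qquad\beta:=\sup|B|\le\beta_* .
\]
Then there are real numbers $m,Z>0$, with $|m/M_0-1|+|ZA(0)-1|\le C_*\beta$, such that $\sigma_S(\omega^2)-Zm/(\omega^2+m^2)$ is analytic and bounded for $|\im\omega|<m$. Furthermore,
\begin{equation}\label{Dbound}
\Big|e^{mt}\Delta(t)-\frac Z2\Big|\le C_*\sqrt\beta<\frac Z2\quad\hbox{for all }t\ge0,\qquad\lim_{t\to\infty}e^{mt}\Delta(t)=\frac Z2 .
\end{equation}
\end{theorem}

\begin{proof}
Note that $A\le1/a$ and $M_0\le\beta/a$. Constants below depend only on $a$ and $C_0$.

\emph{Step 1: an integral bound.} For $0<s\le1$ let
\[
h_s(q)=\frac{|q|+s}{q^2+s|q_4|}\ge\frac1{|q|}.
\]
Outside the unit ball, $h_s\le2/|q|$, which is in $L^5$ there. Inside it, $h_s\le|q|^{-1}+|q|^{-4/3}|q_4|^{-1/3}$, which is in $L^{7/3}$ there. Since $L\in L^{5/4}\cap L^{7/4}$, H\"older's inequality gives
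\begin{equation}\label{hs}
\sup_p\,(|L|*h_s)(p)\le C_1\qquad\hbox{uniformly in }s .
\end{equation}

\emph{Step 2: continuation.} Let $X$ be the Banach space of bounded continuous $\mathbb C^5$-valued functions of $p$. Extend the dot product bilinearly, and consider the open set
\[
U=\Big\{Y\in X:\ \inf_p\frac{|(\Phi+Y)\cdot(\Phi+Y)|}{1+p^2}>0\Big\}.
\]
The map $Y\mapsto L*I(\Phi+Y)$ is holomorphic from $U$ to $X$. For real $z$, the function $Y(z)=\Phi(\cdot+ze)-\Phi$ lies in $U$ and solves
\begin{equation}\label{ode}
Y''=L*I(\Phi+Y),\qquad Y(0)=0,\qquad Y'(0)=\partial\Phi .
\end{equation}
It is $C^2$ as an $X$-valued function because $\partial^2\Phi$, a convolution of $L^{5/4}$ and $L^5$ functions, is bounded and uniformly continuous.

By the holomorphic Picard theorem, $Y$ extends to a disc about $z=0$. For real $x$, the identity $Y(z+x)(p)=Y(z)(p+xe)+Y(x)(p)$ transports this extension to a disc of the same radius about $x$. So $Y$ is holomorphic, with values in $U$, on a maximal strip $|\im z|<\mu_*$, where $\mu_*>0$. The norm $\|Y''(z)\|$ depends only on $|\im z|$.

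Suppose that $\mu_*$ is finite, that $Y(iy)$ and $Y'(iy)$ converge as $y\uparrow\mu_*$, and that the limit of $Y$ is in $U$. Solving Eq.~(\ref{ode}) about $i\mu_*$, translating and conjugating would then give a wider strip. This situation therefore cannot occur.

Write $\Phi(p+ze)=\Phi(p)+Y(z)(p)$ and
\[
F(\omega)=\Phi_5(\omega e)+i\Phi_4(\omega e)=B(\omega^2)+i\omega A(\omega^2).
\]
If $P=p+ze$ and $\omega^2=P^2$, then $|\im\omega|\le|\im z|$. Covariance and the identity theorem give
\begin{equation}\label{cov}
\Phi(P)\cdot\Phi(P)=F(\omega)F(-\omega).
\end{equation}
For $|y|<\mu_*$, the number $F(iy)$ is real and nonzero. It is thus positive, like $F(0)$.

\emph{Step 3: the strip extends to a real pole.} Put $Q=64C_1/a^3$. Call $\mu>0$ admissible if $\mu\le\min(\mu_*,2M_0)$ and $\|Y''\|\le Q$ on $|\im z|<\mu$. On the real axis, $|I(\Phi)|\le1/(a|p|)$ gives $\|Y''\|\le Q/2$. Small $\mu$ are therefore admissible.

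For admissible $\mu$, both $Y$ and $Y'$ extend continuously to the closed strip. For small $\beta$ we have there $\|Y'\|\le2/a$ and $|F'|\le4/a$, and $F'$ is Lipschitz with constant $2Q$. Define
\[
s=\mu+F(i\mu)/A(0)\ \ge\ \mu .
\]
Since $F(0)=B(0)$ and $F'(0)=iA(0)$, Taylor's theorem gives $s=M_0[1+O(\beta)]$. So $M_0/2\le s<2M_0\le1$ for small $\beta$. We claim that
\begin{equation}\label{low}
|F(\omega)|\ge\frac a2\,|s+i\omega|\qquad\hbox{for }|\im\omega|\le\mu .
\end{equation}
Let $\rho=a/(4Q)$, and take $\beta$ so small that $\mu\le\rho$. If $|\omega|\le\rho$, then $|F'-iA(0)|\le a/2$ on the segment from $i\mu$ to $\omega$. Hence
\[
|F(\omega)-A(0)(s+i\omega)|\le\frac a2|\mu+i\omega|\le\frac a2|s+i\omega| ,
\]
which gives the claim. If $|\omega|\ge\rho$, then $|F(\omega)|\ge a|\re\omega|-4\mu/a\ge\frac a2(|\omega|+s)$ for small $\beta$.

Now let $P=p+iye$ with $|y|\le\mu$. Eqs.~(\ref{cov}) and (\ref{low}) give
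\begin{equation}\label{den}
|\Phi(P)\cdot\Phi(P)|\ge\frac{a^2}4\,\big|p^2+s^2-y^2+2iyp_4\big|\ge\frac{a^2}8\,(p^2+s|p_4|).
\end{equation}
The last inequality follows by considering $|y|\ge s/2$ and $|y|\le s/2$ separately. We also have $|\Phi(P)|\le B(0)+(|p|+2\mu)/a\le4(|p|+s)/a$. Thus $|I(\Phi(P))|\le32a^{-3}h_s(p)$, and Eqs.~(\ref{hs}) and (\ref{ode}) improve the assumed bound to $\|Y''\|\le Q/2$.

By continuity, $\mu=\min(\mu_*,2M_0)$ is admissible. Since $\mu\le s<2M_0$, this $\mu$ equals $\mu_*$. If $s>\mu_*$, the first inequality in Eq.~(\ref{den}) puts $Y(i\mu_*)$ in $U$, contrary to Step 2. So $s=\mu_*=:m$, and $F(im)=0$.

\emph{Step 4: the Schwinger function.} Write $F(\omega)=(m+i\omega)E(\omega)$, where
\[
E(\omega)=-i\int_0^1F'\big(im+\tau(\omega-im)\big)\,d\tau .
\]
On the closed strip, $E$ is Lipschitz with constant $Q$, and $|E|\ge a/2$ by Eq.~(\ref{low}). The value $E(im)=A(0)+O(\beta)$ is real; put $Z=1/E(im)$. Since $2\sigma_S=1/F(\omega)+1/F(-\omega)$,
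\[
r(\omega):=\sigma_S(\omega^2)-\frac{Zm}{\omega^2+m^2}=\frac12\sum_\pm\frac{1/E(\pm\omega)-Z}{m\pm i\omega}.
\]
The Lipschitz bound gives $|r|\le C$.

In the strip we also have $|B(\omega^2)|\le\beta+2m/a\le C\beta$ and $|\omega^2+m^2|\ge(\re\omega)^2$. By Eq.~(\ref{low}), $|r|\le C\beta/(\re\omega)^2$. Combining the two bounds,
\[
\int dx\,|r(x+iy)|\le C\int dx\,\min(1,\beta/x^2)\le C\sqrt\beta\qquad(|y|\le m).
\]
Shifting the contour to $\im\omega=y$ and letting $y\uparrow m$, we find
\[
e^{mt}\Delta(t)=\frac Z2+\int\frac{dx}{2\pi}\,e^{ixt}\,r(x+im).
\]
Since $Z\ge a/2$ for small $\beta$, the bound in Eq.~(\ref{Dbound}) follows. The limit follows from the Riemann--Lebesgue lemma.
\end{proof}

A branch cut may start at the pole, as found in Ref.~\cite{PW}. Eq.~(\ref{Dbound}) shows that neither this cut nor any further complex singularity produces a zero of $\Delta$ at any time. We can now separate the two transitions.

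\begin{theorem}\label{th:main}
For every family of interactions as in Sec.~II\,A, there is $B_d>0$ such that a Nambu solution can have $\nu>0$ only if $B(0)\ge B_d$. For each critical point there is $\delta>0$ such that all Nambu solutions with $N_f^c-\delta<N_f<N_f^c$ have a real leading pole and $\Delta(t)>0$ for all $t\ge0$. Thus $\nu=0$ on this interval, although chiral symmetry is broken there.
\end{theorem}

\begin{proof}
Lemma~\ref{le:bounds} bounds $|\nabla\Phi|$ and gives $\beta\le CB(0)$. Theorem~\ref{th:cont}(i) bounds $A$ from below when $B(0)<B_*$. Theorem~\ref{th:pole} therefore applies, with fixed constants, whenever $B(0)$ is less than some $B_d>0$. By Theorem~\ref{th:cont}(ii), this is the case near $N_f^c$.
\end{proof}

The first assertion uses only uniform bounds on $G$. It remains true if ${\cal Z}_2$ is readjusted with the solution within a compact subset of $(0,\infty)$. In that convention too, $\nu$ must vanish before any continuous chiral transition is reached.

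One might instead define confinement by violation of reflection positivity. Positivity requires a K\"all\'en--Lehmann representation $\sigma_V(x)=\int d\varrho(s)/(x+s)$ with $\varrho\ge0$, where $x=p^2$. It therefore requires $x\sigma_V(x)$ to be nondecreasing. Negative spectral weight has been seen numerically~\cite{PW}. The next result shows that the violation persists through the chiral transition.

\begin{theorem}\label{th:pos}
Every solution with $B=0$, $A$ continuous and $\inf A>0$ satisfies
\begin{equation}\label{xlog}
A(x)=A(0)+\frac{G(0)}{24\pi^2A(0)}\;x\ln\frac1x\;[1+o(1)]\qquad(x\downarrow0)
\end{equation}
and violates reflection positivity. All Nambu solutions with $N_f$ close enough to $N_f^c$ violate it as well.
\end{theorem}

\begin{proof}
Let $\theta$ be the angle between $p$ and $q$. The vector part of Eq.~(\ref{five}) is
\[
p^2(A-1)=\frac43\int_qG\,\sigma_V(q^2)\Big[3p\cdot q-\frac{2p^2q^2\sin^2\theta}{k^2}\Big].
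\]
Integrate the first term by parts in $\theta$, as is done in work on nonlocal gauges~\cite{KM}. With $p=\omega e$, $\alpha(k^2)=k^2G(k^2)$ and $k_\perp$ the part of $k$ orthogonal to $e$, this gives
\[
A(\omega^2)=1-\frac83\int_qH(\omega e-q)\,\sigma_V(q^2),\qquad H(k)=\frac{k_\perp^2}{k^2}\,\alpha'(k^2).
\]
For $B=0$ we have $\sigma_V=1/(q^2A)$. When $|\omega|<\frac12$, the region $|q|>1$ contributes an even function of $\omega$ with bounded second derivative.

In the region $|q|<1$, write $H=G(0)k_\perp^2/k^2+H_1$. Eq.~(\ref{class}) gives $|\nabla^2H_1|\le C/|k|$, so the contribution of $H_1$ is also even with bounded second derivative. Both contributions change $A(x)-A(0)$ by $O(x)$.

For the remaining term, put $y=q^2$, $x_<=\min(x,y)$ and $x_>=\max(x,y)$. The angular average of $\sin^2\theta/k^2$ is $(3-x_</x_>)/(4x_>)$, so this term equals
\[
-\frac{G(0)}{24\pi^2}\int_0^1\frac{dy}{A(y)}\,\frac{y}{x_>}\Big(3-\frac{x_<}{x_>}\Big)
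={\rm const}+\frac{G(0)}{24\pi^2}\;x\int_x^1\frac{dy}{yA(y)}+O(x).
\]
This proves Eq.~(\ref{xlog}).

Since $G(0)>0$, there are $0<x_1<x_2$ with $A(x_1)<A(x_2)$. Thus $x\sigma_V=1/A$ is not nondecreasing. Apply this to $A_c$. For the Nambu solutions, $x\sigma_V(x)\to1/A_c(x)$ at $x_1$ and $x_2$ as $N_f\to N_f^c$, so the strict inequality persists.
\end{proof}

\section{Conclusions}

We have analysed the coupled rainbow gap equations for infrared-finite interactions whose strength varies with the number of flavours. The chiral transition is always continuous, and the mass obeys the logarithmically corrected law~(\ref{law}). The confinement order parameter $\nu$ vanishes strictly before this transition, because a zero of the Schwinger function requires a dynamical mass above a fixed threshold. Reflection positivity is violated on both sides of the transition. Neither confinement criterion therefore changes at $N_f^c$, and the coincidence suggested in Ref.~\cite{BRR} cannot be exact.

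These results determine the structure of the transitions, not their position. We give no new value for $N_f^c$, and we take from the numerical studies the fact that both chiral phases occur. We have not estimated the width $\delta$, so the intermediate interval may be narrow. Theorem~\ref{th:pole} is uniform in the regulator, whereas the other theorems hold at each finite $\Lambda$. Computing $\delta$, and extending the argument to the dressed vertices of Refs.~\cite{Binosi,Chen}, are the natural next steps.

\end{document}
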